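\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\gyr}{{\rm gyr}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[A reciprocity law for signs]{A reciprocity law for signs of permutations of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sign of the permutation induced by an automorphism of a scheme on its points modulo $p$ depends only on the Frobenius class of $p$ in a finite Galois extension. The same holds for all definable permutations of finite fields, in families, and for their gyration numbers.
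\end{abstract}
\maketitle

\begin{quote}
``\dots\ numero deus impare gaudet.''\newline
Virgil, {\it Eclogue VIII}
\end{quote}

\medskip
\centerline{Table of contents}
\medskip

\hskip 2cm 1. Introduction

\hskip 2cm 2. Permutations in families

\hskip 2cm 3. The first order trace formula

\hskip 2cm 4. The reciprocity law

\hskip 2cm 5. Two examples and a counterexample

\section{Introduction}

\subsection{} We begin with what is known about counting. Let $X$ be a scheme of finite type over $\Z$. The integer $|X(\F_p)|$ is a complicated function of $p$, but its residue modulo a fixed $m$ obeys a reciprocity law: for almost all $p$ it depends only on the Frobenius class of $p$ in a finite Galois extension of $\Q$. Serre calls such functions {\it Frobenian}; see \cite{S2}, ch.~6. The law holds in great generality:

(i) $X$ may vary in a family, and $\F_p$ may be replaced by any large finite field, even one whose characteristic divides $m$.

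(ii) $X(\F_q)$ may be replaced by any set defined by a first order formula.

In this generality it is a theorem of Johnson \cite{J}, recalled in 2.2.

\subsection{} Now let $f$ be an automorphism of $X$. It permutes $X(\F_p)$, and the first invariant of this permutation is its sign. {\it Does the sign obey a reciprocity law too?}

The oldest case is Zolotarev's lemma \cite{Zo}: the sign of $x\mapsto tx$ on $\F_p$ is the Legendre symbol $(t/p)$. Here a positive answer amounts to a form of quadratic reciprocity. Many variants have been computed one at a time; see e.g.~\cite{DH}, \cite{Su}. A recent case comes from Sarnak's question about the group that ${\rm Out}(F_2)$ generates on the nonzero Markoff triples modulo $p$, taken up to even changes of sign. Cerbu, Gunther, Magee and Peilen \cite{CGMP} show that for $p>3$ this group consists of even permutations exactly when $p\equiv 3 \bmod 16$. Together with \cite{MP}, this determines the group for most $p$.

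We have not seen the question stated in general, and the known methods do not reach the general case. If $f$ has finite order $n$, its sign is determined by the numbers of fixed points of its powers modulo $2n$, and 1.1 applies. The Markoff group is generated by involutions, so it falls under this case. For $f$ of infinite order the cycles have unbounded length, and no fixed point count is available. The same is true of a rational function that permutes ${\mathbb P}^1(\F_p)$.

\subsection{} The purpose of this article is to answer the question affirmatively, in the generality of 1.1(i), (ii). Frobenian functions on a base scheme are defined in 2.1.

\medskip
{\bf Theorem.} {\it Let $X\to S$ be a morphism of schemes of finite type over $\Z$, and $f$ an $S$-automorphism of $X$. For a finite field $k$ and $s\in S(k)$, let $f_s$ be the induced permutation of $X_s(k)$. Then $s\mapsto\sgn(f_s)$ is Frobenian. The same is true for every family of permutations defined by a first order formula.}
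\medskip

For $S=\Spec\Z$ we get a finite Galois extension $K/\Q$ and a class function $\varphi$ on ${\rm Gal}(K/\Q)$ such that
$$\sgn\big(f|X(\F_p)\big)=\varphi(\Fr_p)\quad\text{for almost all }p.$$
So the primes for which $f$ is even have a rational density. More generally, whether a finitely generated group of automorphisms lands in the alternating group is decided by a Chebotarev condition.

We prove more. The sign is a special case of the gyration number of Boyle and Krieger \cite{BK}, and all gyration numbers are Frobenian (4.3). In particular this holds for the signs and gyration numbers on closed points of each degree. These are the invariants through which the combinatorial derived zeta function sees an automorphism; see \cite{Za}, sect.~4, and \cite{CWZ} for its $\ell$-adic counterpart.

\medskip
{\it Remarks.} (i) The theorem says that the number of cycles of $f_s$ is Frobenian modulo 2. For every modulus $m\ge3$ the corresponding statement is false (5.3).

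(ii) Finitely many small fields must be excluded. The map $x\mapsto x+1$ is odd on $\F_2$ and even on all of its proper extensions.

\subsection{} Here is the idea of the proof, for $q=|k|$ odd. Order the elements of $k^n$ in any way, and let $\delta(x,x')$ be the first nonzero coordinate of $x-x'$. Then
\begin{equation}
\sgn(f)=\prod_{x<x'}\frac{\delta(fx,fx')}{\delta(x,x')}.
\end{equation}
Each factor depends only on the unordered pair. So the sign is the product of the values of a unit $u$ over a Frobenian set of rational points of an auxiliary scheme $Y$.

To tell $1$ from $-1$ in $k^\times$ one needs the power residue symbol of order $2^r$, where $2^r$ exactly divides $q-1$. For fixed $r$ this reduces the problem to counting, so one gets a separate law for each $r$. The difficulty is to show that these infinitely many laws form a single one.

We twist by the Kummer sheaf of $u$ to first order, that is, over $\Z_2[\epsilon]/\epsilon^2$. The Galois group acts on the cohomology of $Y$ semilinearly, multiplying $\epsilon$ by the cyclotomic character $\chi$. The coefficient $a$ of $\epsilon$ in the trace of Frobenius is the discrete logarithm of (1.4.1), so it is divisible by $(q-1)/2$. By Chebotarev's theorem $a$ vanishes on the kernel of $\chi$. Hence the difference quotient $a/(\chi-1)$ extends continuously across that kernel, and it is this continuity that glues the laws together.

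\subsection{} Some ingredients come from elsewhere. Kummer sheaves with coefficients in an Iwasawa algebra are the basis of the $\ell$-adic Mellin transform of Gabber and Loeser \cite{GL}; we need only their first order part. The trace formula with non-commutative coefficients is taken from \cite{D}. In the model theory of pseudofinite fields, the special role of fields that contain all $\ell$-power roots of unity appears in the work of Beyarslan and Hrushovski \cite{BH}; these are the limits of the fields for which counting does not suffice. For the $p$-primary invariants in characteristic $p$, in particular for the sign in characteristic 2, we give no cohomological formula. There we reduce the problem to Johnson's theorem.

\subsection{} For $q$ odd the formula reads
\begin{equation}
\sgn(f_s)=(-1)^{2a(h)/(q-1)}.
\end{equation}
Here $h$ is any lift of Frobenius to a fixed finite complex $P$ of free $\Z_2$-modules, and $a$ is a fixed linear form on ${\rm End}(P)$; both $P$ and $a$ depend only on the stratum of $S$ containing $s$. One also gets a bound for the level of the law. If $P$ has rank $n$, the sign is determined by the action of Frobenius modulo $2^m$, where $2^m=O(n^2)$; see 4.4.

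\subsection{} We leave open the following questions.

(a) An action of a group $\Gamma$ on a finite set defines a class in the stable cohomotopy of $B\Gamma$, and the sign is its part of degree one. Are the higher parts Frobenian, for $\Gamma\subset{\rm Aut}(X)$ acting on $X(\F_p)$?

(b) Formula (1.6.1) uses the cohomology of a space of pairs of points, with a unit that depends on $f$. Is there a formula in terms of the action of $f$ on the \'etale homotopy type of $X$ itself?

(c) Can the field $K$ be computed from equations for $X$ and $f$?

\subsection{} In Section 2 we fix the language, treat the $p$-primary invariants in characteristic $p$, and express the others as products over rational points. Section 3 computes such products by cohomology. The reciprocity law is proved in Section 4. The last section contains examples.

\section{Permutations in families}

This section reduces the main theorem to a statement about products of values of a torus-valued function. All schemes are of finite type over $\Z$.

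\subsection{Frobenian functions} A {\it finite point} of $S$ is a morphism $s:\Spec k\to S$, where $k$ is a finite field. We write $q=|k|$. The words {\it almost all} mean ``all with $q$ sufficiently large''. If $S$ is connected, the geometric Frobenius of $k$ defines a conjugacy class $\Fr_s\subset\pi_1(S)$.

A function $\varphi$ from the finite points of $S$ to a finite set is {\it Frobenian} if the following data exist:

(i) a partition of $S$ into finitely many connected normal locally closed subschemes $S_i$;

(ii) locally constant class functions $\varphi_i$ on $\pi_1(S_i)$ such that $\varphi(s)=\varphi_i(\Fr_s)$ for almost all finite points $s$ of $S_i$.

A set of finite points is Frobenian if its characteristic function is. The property can be checked on the pieces of any finite partition of $S$ into locally closed subschemes.

We use Chebotarev's theorem (\cite{S1}, Theorem 7) in this form: for $S$ connected and normal and for any $q_0$, the union of the classes $\Fr_s$ with $q\ge q_0$ is dense in $\pi_1(S)$.\footnote{To make $q$ large without changing the image of $\Fr_s$ in a finite quotient $G$, replace $k$ by an extension of large degree congruent to 1 modulo $|G|$. For $\dim S=0$ the assertion is obvious.}

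\subsection{Definable sets} We use the language of periodic fields of \cite{J}. It has one sort $K_d$ for each $d\ge1$. For a finite field $k$, the sort $K_d$ is interpreted as the extension of $k$ of degree $d$, with its field operations, the inclusions, and the automorphism $\sigma(x)=x^q$. All our formulas have their free variables in $K_1=k$. Formulas in the language of rings are a special case.\footnote{The ring language alone is too poor for the conclusion. A Frobenian condition may distinguish two generators of the same cyclic subgroup, as $p\equiv3\bmod16$ does.} We need two known facts.

\medskip
(a) {\it A set of finite points of $\A^m_\Z$ is Frobenian if and only if, for almost all points, it is defined by a formula.}

(b) {\it Let $E_s\subset k^n$ be defined by a formula with parameters $s$, and let $N\ge1$, $j\in\Z/N$. Then the condition $|E_s|\equiv j\bmod N$ is defined by a formula, the same for all finite fields.}
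\medskip

Fact (b) is \cite{J}, Theorem 1.5(1). Fact (a) is the theorem on Galois stratifications \cite{FS}, \cite{K}, in the form that remembers the Frobenius element.

Let us recall how (a) follows from the basic model theory in \cite{J}, sect.~3. Non-principal ultraproducts of our structures are models of the theory ACPF. In such a model, the type of a tuple from $K_1$ is determined by the point $x\in\A^m_\Z$ under it and the conjugacy class of $\sigma$ in the absolute Galois group of the residue field of $x$. So every type is an intersection of conditions of this kind: the point lies in a given connected normal locally closed subscheme, and its Frobenius in a given Galois covering lies in a given class. Each such condition is expressed by a formula, since the fibers of the covering have their points in a fixed sort $K_d$. By compactness every formula is equivalent to a finite union of such conditions in ACPF, hence in all large finite fields.

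\subsection{Gyration numbers} Let $C=\Z/N$ act freely on a finite set $D$, and let $f$ be a permutation of $D$ commuting with $C$. Choose a set $\Sigma$ of representatives for the orbits. For $x\in\Sigma$ write $f(x)=\alpha(x)\cdot x'$ with $\alpha(x)\in C$, $x'\in\Sigma$. The {\it gyration number} is
\begin{equation}
\gyr(f):=\sum_{x\in\Sigma}\alpha(x)\in\Z/N .
\end{equation}
It does not depend on $\Sigma$, and it has two evident properties.

(i) For a subgroup $C'\subset C$, the image of $\gyr(f)$ in $C/C'$ is the gyration number of $f$ acting on $D/C'$.

(ii) Let $f$ be a permutation of any finite set. Let $D$ be the set of ordered pairs of distinct elements, with $\Z/2$ acting by transposition. Then $\sgn(f)=(-1)^{\gyr(f|D)}$.

For (ii), take for $\Sigma$ the increasing pairs for some ordering; then (2.3.1) counts inversions.

\subsection{Definable families} Let $S$ be a locally closed subscheme of $\A^m_\Z$. A {\it definable family of permutations} over $S$ consists of sets $D_s\subset k^n$ and permutations $f_s$ of $D_s$, given by formulas with parameter $s\in S(k)$. A {\it definable $\Z/N$-family} has in addition a free action of $\Z/N$ on $D_s$ that commutes with $f_s$ and is also given by formulas. If the formulas define such data only for some $s$, we take $D_s=\emptyset$ for the other $s$; this is again a definable family.

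An $S$-automorphism of a scheme $X$ over $S$ gives a definable family: cut $X$ into finitely many affine pieces and embed these disjointly into one affine space.

A subset $E\subset k^n$ of given cardinality is determined by the coefficients of the polynomial $\prod_{x\in E}(t_0+x_1t_1+\dots+x_nt_n)$. We call these coefficients the {\it code} of $E$. Using codes, we regard the quotients $D_s/C'$ as definable sets.

By 2.3(i), (ii), it suffices to study gyration numbers, and only for $N$ a prime power. Below we fix an ordering of the monomials of degree $<N$ in $n$ variables. They span the space of functions on any $N$ points of $k^n$.

\subsection{Proposition} {\it Let $S$ be a scheme over $\F_p$ and $N=p^e$. For every definable $\Z/N$-family, $\gyr(f_s)$ is Frobenian.}

\begin{proof}
We construct a definable set of representatives, using one extra parameter. Let $W=W_e(k)$ be the ring of Witt vectors of length $e$. It is a definable ring killed by $N$. Denote its Frobenius by $F$ and the Teichm\"uller lift by $[\,\cdot\,]$.

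For $x\in D_s$ let $\mu$ be the first monomial such that $\sum_{\alpha\in C}\mu(\alpha x)\ne0$. It depends only on the orbit of $x$. The element $\sum_\alpha[\mu(\alpha x)]$ is a unit of $W$. Set
$$\beta(x):=[\mu(x)]\Big/\sum_\alpha[\mu(\alpha x)],\qquad \nu(x):=-\sum_\alpha\alpha\,\beta(\alpha x).$$
Since $\sum_\alpha\beta(\alpha x)=1$, one has $\nu(\alpha x)=\nu(x)+\alpha$.

The group $W/(F-1)W$ is cyclic of order $N$. Let $\lambda\in W$ be a generator of it; this is a first order condition on $\lambda$. Then
$$\Sigma_\lambda:=\{x\in D_s:\ \lambda\nu(x)\in(F-1)W\}$$
meets every orbit exactly once. Therefore
$$\gyr(f_s)=\sum_{\alpha\in C}\alpha\cdot\big|\{x\in\Sigma_\lambda:\ f_s(x)\in\alpha\Sigma_\lambda\}\big| .$$
By 2.2(b) each condition $\gyr(f_s)=j$ is given by a formula in $(s,\lambda)$. It does not depend on the generator $\lambda$, so we may quantify over $\lambda$ and apply 2.2(a).
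\end{proof}

\subsection{Proposition} {\it Suppose $N$ is invertible on $S$. Let $T$ be the torus over $S$ with $T(k)=k[\zeta]^\times$, where $k[\zeta]:=k[t]/\Phi_N(t)$ and $\Phi_N$ is the cyclotomic polynomial. For every definable $\Z/N$-family there are an affine $S$-scheme $Y$, a section $u\in T(Y)$, and a Frobenian set $\sY$ of finite points of $Y$ such that
\begin{equation}
\prod_{y\in\sY_s}u(y)=\zeta^{\gyr(f_s)} .
\end{equation}
Here $\sY_s$ is the set of points of $\sY$ that lie in $Y_s(k)$.}

\begin{proof}
For $x\in D_s$ and a monomial $\mu$, consider the resolvent $\sum_\alpha\zeta^{-\alpha}\mu(\alpha x)\in k[\zeta]$. The algebra $k[\zeta]$ is a product of fields. In each factor, some resolvent of $x$ is nonzero. Define $\delta(x)\in k[\zeta]^\times$ by taking the first nonzero resolvent in each factor. This function is definable, since one can quantify over the idempotents of $k[\zeta]$, and it satisfies $\delta(\alpha x)=\zeta^\alpha\delta(x)$.

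So $\delta(f_sx)/\delta(x)$ depends only on the orbit of $x$. By (2.3.1) its product over all orbits is $\zeta^{\gyr(f_s)}$. Take $Y=\A^M_S\times_ST$, let $u$ be the projection to $T$, and let $\sY_s$ consist of the pairs (code of the orbit of $x$, $\delta(f_sx)/\delta(x)$) for $x\in D_s$. This set is definable, hence Frobenian by 2.2(a).
\end{proof}

For $N=2$ one has $T=\G_m$ and $\zeta=-1$, and (2.6.1) is a version of (1.4.1).

\section{The first order trace formula}

In this section we compute the $\ell$-primary part of a product like (2.6.1). The result is 3.5. Nothing is assumed here about the value of the product.

\subsection{The setting} Let $\ell$ be a prime, $S$ a connected normal scheme over $\Z[1/\ell]$, and $T$ a torus over $S$ split by a finite \'etale covering. Let $\pi:Y\to S$ be separated, $u\in T(Y)$, and $\sY$ a Frobenian set of finite points of $Y$. Set
$$\Pi(s):=\prod_{y\in\sY_s}u(y)\in T(k).$$
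We allow ourselves to replace $S$ by a dense open subscheme.

Fix a geometric point $\bar\eta$ of $S$ and write $\pi_1=\pi_1(S,\bar\eta)$. Let $L$ be the $\ell$-adic Tate module of $T_{\bar\eta}$, and $V=L\otimes\Q_\ell$. Thus $V/L$ is the group of points of $T_{\bar\eta}$ of $\ell$-power order. The group $\pi_1$ acts on $L$ by
$$c=\chi\cdot\theta,$$
where $\chi:\pi_1\to\Z_\ell^\times$ is the cyclotomic character and $\theta$, the action on cocharacters, has finite image.

An element $g\in\Fr_s$ comes from a path joining $\bar\eta$ to a geometric point $\bar s$ over $s$. We use the path to identify stalks at $\bar\eta$ and at $\bar s$. One has $\chi(g)=q^{-1}$, so $c(g)-1$ is invertible on $V$ and
$$L_g:=L/(c(g)-1)L$$
is finite.

For $t\in T(k)$ choose $t_r\in T(\bar k)$ with $t_0=t$ and $t_{r+1}^\ell=t_r$. The class of $(g(t_r)/t_r)_r\in L$ in $L_g$ does not depend on this choice, and it defines a homomorphism $\kappa:T(k)\to L_g$. If $t$ has $\ell$-power order and is the class of $v\in V$, we can take for $t_r$ the class of $v/\ell^r$. So in that case
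\begin{equation}
\kappa(t)=(c(g)-1)v .
\end{equation}

\subsection{The coefficients} Replace $Y$ by the disjoint union of strata $Y_i$ as in 2.1. On each of them $\sY$ is described, for almost all points, by a Galois covering with group $G_i$ and a conjugation invariant subset of $G_i$.

Set $B:=\prod_i\Z_\ell[G_i]$. Let $\sF$ be the direct image of $\Z_\ell$ from these coverings. It is a lisse sheaf of projective $B$-modules, locally free of rank one over $\Z_\ell[G_i]$ on $Y_i$.

Let $\tau:B\to\Z_\ell$ be a linear form with $\tau(bb')=\tau(b'b)$. For an endomorphism of a finitely generated projective $B$-module, denote by $\tr_\tau$ the image under $\tau$ of its trace in $B/[B,B]$. Frobenius acts on a stalk of $\sF$ through an element of $G_i$. So we can choose $\tau$, with values 0 and 1 on the group elements, in such a way that for almost all finite points $y$ of $Y$
\begin{equation}
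\tr_\tau(\Fr_y,\sF_{\bar y})=
\begin{cases}1&\text{if }y\in\sY,\\0&\text{otherwise.}\end{cases}
\end{equation}

For $r\ge1$ consider the sheaf of rings $\sR_r:=\Z/\ell^r\oplus T[\ell^r]$ on $S$, in which $T[\ell^r]$ is an ideal of square zero. The $\ell^r$-th roots of $u$ form a $T[\ell^r]$-torsor on $Y$. Pushing it out along $T[\ell^r]\to\sR_r^\times$, $x\mapsto1+x$, we get an invertible $\sR_r$-module $\sK_r$. Set $\sA_r:=\sR_r\otimes B$ and
$$\sM_r:=R\pi_!(\sK_r\otimes_{\Z_\ell}\sF).$$
This is a constructible complex of $\sA_r$-modules of finite Tor-dimension. Its formation commutes with base change on $S$ and with derived extension of the coefficient ring (SGA 4 XVII 5.2; \cite{D}, sect.~4). In particular $\sM_{r+1}\otimes^L_{\sA_{r+1}}\sA_r=\sM_r$.

Shrink $S$ so that the sheaves $R^i\pi_!(\sF/\ell)$ are locally constant. The sheaf $\sK_r\otimes\sF$ is a successive extension of copies of $\sF/\ell$ and of $\sF/\ell\otimes\pi^*T[\ell]$. Hence the cohomology sheaves of {\it all} the $\sM_r$ are locally constant.

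\subsection{The monodromy} Set $A:=(\Z_\ell\oplus L)\otimes B$ and $A_r:=A/\ell^r$, so that $A_r$ is the stalk of $\sA_r$ at $\bar\eta$. The stalk $M_r$ of $\sM_r$ is a perfect complex of $A_r$-modules.

Let $\Gamma_r$ be the finite group of pairs consisting of an automorphism of $L/\ell^r$ and an automorphism of $M_r$ in the derived category that is semilinear with respect to it. There is a continuous homomorphism
$$\rho_r:\pi_1\to\Gamma_r$$
lifting $c \bmod\ell^r$. For $g\in\Fr_s$, it identifies $\rho_r(g)$ with the geometric Frobenius acting on $R\Gamma_c(Y_{\bar s},\sK_r\otimes\sF)$. The $\rho_r$ are compatible with reduction modulo powers of $\ell$.

To see this, work on an \'etale covering that trivializes $T[\ell^r]$. For a perfect complex $M$ of $A_r$-modules, the cohomology sheaves of $R{\mathcal H}om(M,\sM_r)$ are finite and locally constant, and they commute with taking stalks. This is clear for $M=A_r$, and it passes to cones and direct summands. The set where a local morphism $M\to\sM_r$ is a quasi-isomorphism is open and closed. So the pairs formed by a trivialization of $T[\ell^r]$ at $\bar s$ and a compatible isomorphism $M_r\to(\sM_r)_{\bar s}$ are the geometric fibers of a finite \'etale $\Gamma_r$-torsor over $S$. Its monodromy is $\rho_r$.

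\subsection{A strict model} The trace of a semilinear map is not invariant under homotopy, so we have to choose an actual complex.

Call a bounded complex of finitely generated projective modules over $A$ or $A_r$ {\it minimal} if its differential vanishes modulo the radical. Every perfect complex over $A_r$ has a minimal representative, and a quasi-isomorphism between minimal complexes is an isomorphism. Choose minimal representatives $P_r$ of $M_r$. The isomorphisms $M_{r+1}\otimes^LA_r=M_r$ are then represented by isomorphisms $P_{r+1}/\ell^r\simeq P_r$. Their inverse limit $P$ is a minimal complex over $A$ with $P/\ell^r=P_r$.

Let $\sG$ be the group of pairs $(g,h)$ such that

(i) $g\in\pi_1$, and $h$ is a $c(g)$-semilinear automorphism of the complex $P$;

(ii) for every $r$, the reduction of $h$ modulo $\ell^r$ represents $\rho_r(g)$.

This is a closed subgroup of $\pi_1\times{\rm Aut}_{\Z_\ell}(P)$, hence profinite. {\it The projection $\sG\to\pi_1$ is surjective.} Indeed, for given $g$ the automorphisms of $P_r$ representing $\rho_r(g)$ form a finite set, which is non-empty by minimality. These sets form an inverse system, so their limit is non-empty.

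Set $\bar P:=P/LP$. As $L$ generates a nilpotent ideal, we can fix isomorphisms of $A$-modules $P^i\simeq\bar P^i\oplus(L\otimes\bar P^i)$. Let $h$ be any $B$-linear endomorphism of the graded module $P$. Its restriction to $\bar P^i$ has components $h^i_0:\bar P^i\to\bar P^i$ and $h^i_1:\bar P^i\to L\otimes\bar P^i$. Set
\begin{equation}
a(h):=\sum_i(-1)^i\,\tr_\tau(h^i_1)\in L .
\end{equation}
This is a $\Z_\ell$-linear function of $h$.

\subsection{Proposition} {\it For almost all $s$, and for every $(g,h)\in\sG$ with $g\in\Fr_s$, the class of $a(h)$ in $L_g$ equals $\kappa(\Pi(s))$.}

\begin{proof}
Choose $r$ such that $\ell^r$ kills $L_g$. The commutative ring $R_g:=\Z/\ell^r\oplus L_g$ is a quotient of $(\sR_r)_{\bar s}$ on which $g$ acts trivially. So on $Y_s$ we can extend the coefficients of $\sK_r\otimes\sF$ to the {\it constant} finite ring $A_g:=R_g\otimes B$. We get a constructible sheaf $\mathcal N$ of flat $A_g$-modules. Its cohomology with compact support is $P\otimes_AA_g$, and Frobenius acts there by the map induced by $h$, which is now linear.

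The trace formula of \cite{D}, 4.10, holds for any Noetherian ring of coefficients killed by an integer prime to $q$, commutative or not. It gives
$$\sum_{y\in Y_s(k)}{\rm Tr}(\Fr_y,{\mathcal N}_{\bar y})={\rm Tr}\big(h,P\otimes_AA_g\big)\quad\text{in }A_g/[A_g,A_g].$$
Apply the map $A_g/[A_g,A_g]\to R_g$ induced by $\tau$. The component of the right side in $L_g$ is $a(h)$. On the left, $\Fr_y$ acts on the stalk of $\sK_r\otimes_{\sR_r}R_g$ as multiplication by $1+\kappa(u(y))$, by the definition of $\kappa$. By (3.2.1) the left side is $\sum_{y\in\sY_s}\big(1+\kappa(u(y))\big)$, and its component in $L_g$ is $\kappa(\Pi(s))$.
\end{proof}

\subsection{Corollary} {\it In the situation of 3.5, suppose that $\Pi(s)$ has $\ell$-power order. Then $\Pi(s)\in V/L$ is the class of}
\begin{equation}
b(g,h):=(c(g)-1)^{-1}a(h)\in V .
\end{equation}

\begin{proof}
Let $v\in V$ represent $\Pi(s)$. By 3.5 and (3.1.1), $a(h)\in(c(g)-1)(v+L)$.
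\end{proof}

For $\ell=2$ and $T=\G_m$ one has $c(g)=q^{-1}$, and we obtain (1.6.1).

\section{The reciprocity law}

The numerator in (3.6.1) is continuous on $\sG$, but the denominator vanishes on a closed subset, and there are Frobenius elements arbitrarily close to it. The next lemma shows that this does no harm when the quotient is bounded. We denote the $\ell$-adic valuation by ${\rm ord}$.

\subsection{Lemma} {\it Let $H$ be a closed subgroup of $\Z_\ell^\times\times\GL_n(\Z_\ell)$, and $a:{\rm Mat}_n(\Z_\ell)\to\Z_\ell$ a linear form such that $a(h)=0$ whenever $(1,h)\in H$. Suppose $H$ contains an element $(x_*,h_*)$ with $h_*\equiv1\bmod\ell^2$ and $2\le w:={\rm ord}(x_*-1)<\infty$. Let $(x,h),(x',h')\in H$ be congruent modulo $\ell^m$, where $m\ge w$ and $x,x'\ne1$. Then}
$$\frac{a(h)}{x-1}-\frac{a(h')}{x'-1}\in\ell^{m-2w}\Z_\ell .$$

\begin{proof}
Suppose first that ${\rm ord}(x-1)<w$. Then ${\rm ord}(x'-1)={\rm ord}(x-1)$. Over the common denominator $(x-1)(x'-1)$ the numerator is divisible by $\ell^m$, and the assertion follows.

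Otherwise $x=x_*^t$ and $x'=x_*^{t'}$ with nonzero $t,t'\in\Z_\ell$, and $t\equiv t'\bmod\ell^{m-w}$. Set $z:=hh_*^{-t}$ and $z':=h'h_*^{-t'}$. Then $z\equiv z'\bmod\ell^{m-w}$. Since $(1,z)\in H$, we have $a(z)=0$, so
$$a(h)=a\big(z(h_*^t-1)\big)=t\cdot a\big(zE(t)\big),\qquad E(t):=\sum_{i\ge1}\frac{(\log h_*)^i}{i!}\,t^{i-1}.$$
The convergent power series $E$ has coefficients in ${\rm Mat}_n(\Z_\ell)$. In the same way $x-1=t\,\ell^wU(t)$, where $U$ is a convergent power series over $\Z_\ell$ that is congruent modulo $\ell$ to a nonzero constant. Hence
$$\frac{a(h)}{x-1}=\ell^{-w}\,a\big(zE(t)\big)\,U(t)^{-1},$$
and likewise for $(x',h')$. The two expressions on the right are congruent modulo $\ell^{m-2w}$.
\end{proof}

\subsection{Theorem} {\it Let $S$ be a scheme over $\Z[1/\ell]$, and let $T,Y,u,\sY$ be as in 3.1. Let $\zeta\in T(S)$ have order $N=\ell^e$ in every fiber. Suppose that for almost all $s$ one has $\Pi(s)=\zeta^{j(s)}$ with $j(s)\in\Z/N$. Then $j$ is Frobenian.}

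\begin{proof}
By Noetherian induction it suffices to prove this on some non-empty open subscheme of $S_{\rm red}$. So we may use the constructions of Section 3.

Let $\sG^\sharp\subset\sG$ consist of the pairs $(g,h)$ with $g\in\Fr_s$, for some $s$ to which both the hypothesis and 3.5 apply. The surjection of profinite groups $\sG\to\pi_1$ is open, so $\sG^\sharp$ is dense by 2.1. By 3.6, the function $b$ takes values in $N^{-1}L$ on $\sG^\sharp$, and its class modulo $L$ is $\zeta^{j(s)}$. The identification of $\zeta$ with an element of $V/L$ does not depend on the path, since $\zeta$ is a global section.

\medskip
(a) {\it Every point $(g_0,h_0)$ of $\sG$ has a neighbourhood on whose intersection with $\sG^\sharp$ the function $b\bmod L$ is constant.}

The operator $c(g_0)$ is a scalar times an operator of finite order, so it is semisimple. Write $V=V'\oplus V''$, where $V'$ and $V''$ are the kernel and the image of $c(g_0)-1$. Let $a',a''$ and $b',b''$ be the corresponding components of $a$ and $b$.

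Let $\sG_1\subset\sG$ be the open subgroup where $\theta$ is trivial. Consider the points $(g_0g,h_0h)$ with $(g,h)\in\sG_1$. For them $c(g_0g)=\chi(g)c(g_0)$, and this operator preserves $V'$ and $V''$. For $(g,h)$ close to the identity, $c(g_0g)-1$ is invertible on $V''$. So $b''$ extends to a continuous function near $(g_0,h_0)$.

On $V'$ the operator $c(g_0g)$ is the scalar $\chi(g)$, so
$$b'(g_0g,h_0h)=\frac{a'(h_0h)}{\chi(g)-1}.$$
This function is bounded on a dense subset of $\sG_1$. Thus an inequality $\|a'(h_0h)\|\le{\rm const}\cdot|\chi(g)-1|$ holds on a dense subset, and by continuity it holds on all of $\sG_1$. In particular $a'(h_0h)=0$ whenever $\chi(g)=1$.

Let $H$ be the image of $\sG_1$ under $(g,h)\mapsto(\chi(g),h)$. A suitable power of any element of $\sG^\sharp$ gives an element $(x_*,h_*)\in H$ as in 4.1, because $q$ has infinite order in $\Z_\ell^\times$. Apply 4.1 to the coordinates of the linear map $h\mapsto a'(h_0h)$, multiplied by a power of $\ell$ that makes them integral. We find that $b'$ is uniformly continuous on the set $\chi(g)\ne1$. So the oscillation of $b=b'+b''$ on $\sG^\sharp$ tends to zero near $(g_0,h_0)$, which proves (a).

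\medskip
(b) By (a) and compactness, there is an open normal subgroup $\mathcal U\subset\sG$ such that $b\bmod L$ is constant on the intersection of $\sG^\sharp$ with each coset of $\mathcal U$. Its image $\bar{\mathcal U}$ in $\pi_1$ is open and normal.

Suppose $g\in\Fr_s$ and $g'\in\Fr_{s'}$ are congruent modulo $\bar{\mathcal U}$, where $s$ and $s'$ have large residue fields. Then $g$ and $g'$ have lifts to $\sG$ that are congruent modulo $\mathcal U$, and these lifts lie in $\sG^\sharp$. So $j(s)=j(s')$. Thus $j(s)$ depends only on the conjugacy class that $\Fr_s$ defines in the finite group $\pi_1/\bar{\mathcal U}$.
\end{proof}

\subsection{Theorem} {\it For every $N$ and every definable $\Z/N$-family, the function $\gyr(f_s)$ is Frobenian. For every definable family of permutations, the function $\sgn(f_s)$ is Frobenian.}

\begin{proof}
By 2.3(ii) the second assertion is a case of the first. By 2.3(i) and 2.4 we may assume that $N=\ell^e$. Partition $S$ into $S\otimes\F_\ell$ and $S[1/\ell]$. On the first piece apply 2.5. On the second apply 2.6 and 4.2.
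\end{proof}

This proves the theorem of 1.3. For signs in odd characteristic, the level of the law can be bounded as follows. Apply Section 3 to the data of 2.6 for $N=2$, and let $S$ be shrunk as in 3.2. Let $n$ be the rank of $P$ over $\Z_2$. We assume $n\ge1$, since otherwise the sign is $1$. Fix one finite point of $S$, with $q_0$ elements in its residue field, and set
$$w:={\rm ord}(q_0^2-1)+\lceil\log_2n\rceil .$$

\subsection{Proposition} {\it For almost all $s$, the sign of $f_s$ depends only on the conjugacy class of $\rho_{2w}(\Fr_s)$ in $\Gamma_{2w}$.}

\begin{proof}
Here $L=\Z_2$ and $c=\chi$. As in the proof of 4.2, $a(h)=0$ for all $(g,h)\in\sG$ with $\chi(g)=1$.

Take an element of $\sG$ over the Frobenius of the fixed point. Some odd power of it acts unipotently on $P/2$. Raise this power further to the exponent $2^{\lceil\log_2n\rceil+1}$. The result $(g_*,h_*)$ satisfies $h_*\equiv1\bmod4$ and ${\rm ord}(\chi(g_*)-1)=w$.

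Set $m=2w$, and suppose that $g\in\Fr_s$ and $g'\in\Fr_{s'}$ have $\rho_m(g)=\rho_m(g')$. Choose lifts $(g,h),(g',h')\in\sG$. Modulo $2^m$ the map $h^{-1}h'$ is linear and equals $1+dv+vd$ for some homotopy $v$. Lift $v$ to an $A$-linear map $\tilde v$ on $P$. By minimality $\phi:=1+d\tilde v+\tilde vd$ is an automorphism of $P$, and $(1,\phi)\in\sG$. Replacing $h$ by $h\phi$, we get $h\equiv h'\bmod2^m$. Now 4.1 gives $b(g,h)\equiv b(g',h')\bmod L$, and we conclude by 3.6.
\end{proof}

\subsection{Corollary} {\it Let $X$ be a scheme of finite type over $\Z$.

(i) For $f\in{\rm Aut}(X)$, the set of primes $p$ for which $f$ acts evenly on $X(\F_p)$ is Frobenian, so it has a rational density. For fixed $f$, the sign can be computed deterministically in time polynomial in $\log p$.

(ii) For a finitely generated subgroup of ${\rm Aut}(X)$, the set of $p$ for which it acts on $X(\F_p)$ by even permutations is Frobenian.

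(iii) For $\psi\in\Q(x)$, the set of $p$ for which $\psi$ induces an even permutation of ${\mathbb P}^1(\F_p)$ is Frobenian, and so is the set of $p$ for which it induces an odd one.

(iv) Let $f$ be an automorphism of a scheme $X$ over $S$, and let $d\ge1$. The sign of $f_s$ on the closed points of $X_s$ of degree $d$ is a Frobenian function of $s$. So is the gyration number of $f_s$ on the geometric points of degree $d$, where $\Z/d$ acts through $\sigma$.}

\begin{proof}
(i) and (ii) follow from 4.3. For the running time, write $K=\Q[x]/(Q)$. The Frobenius class is found by computing $x^p$ modulo $(p,Q)$ and taking greatest common divisors with $Q$ of the differences between $x^p$ and the polynomials that give the automorphisms of $K$.

(iii) The condition that $\psi$ be a permutation is first order, so 2.2(a) and 4.3 apply.

(iv) Add as parameters the coefficients of an irreducible polynomial of degree $d$ over $k$, and the coefficients of the polynomial that expresses $\sigma$ of a root in terms of that root. They identify $K_d$ with $k^d$, so that both sets in question become definable families. By 4.3 and 2.2(a), the two invariants are given by formulas. They do not depend on the new parameters, so we can quantify over these and apply 2.2(a) again.
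\end{proof}

\section{Two examples and a counterexample}

\subsection{Zolotarev's lemma} Let $S=\G_m$ over $\Z[1/2]$, with coordinate $t$, and let $f_t(x)=tx$ on $\A^1$. In (1.4.1) the unit $u=t$ comes from the base, and $\sY_s$ has $q(q-1)/2$ elements.

So $\sM_r$ is the tensor product of $R\pi_!(\sF/2^r)$ with the Kummer sheaf of $t$. We may take $h=(1+\tilde\kappa)\bar h$, where $\bar h$ acts on $\bar P$ and $\tilde\kappa\in L=\Z_2$ is the value at $g$ of the Kummer cocycle of $t$. Then
$$a(h)=\tilde\kappa\cdot q(q-1)/2,\qquad \frac{2a(h)}{q-1}=q\,\tilde\kappa .$$
The factor $q-1$ has cancelled, as 4.1 predicts. Formula (1.6.1) gives $\sgn(f_t)=(-1)^{\tilde\kappa}$, which is the quadratic character of $t$.

\subsection{Translations} Let $E$ be an elliptic curve over $\Q$, and $f$ the translation by a point $x\in E(\Q)$ of infinite order. Let $p$ be an odd prime of good reduction. The number of cycles of $f$ on $E(\F_p)$ is the index of the subgroup generated by $x$.

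So $f$ is odd exactly when $|E(\F_p)|$ is even and this index is odd. Equivalently, $E(\F_p)/2E(\F_p)$ has order 2 and is generated by $x$. This happens exactly when Frobenius permutes the four points $\frac12x$ cyclically. If the Galois group of these points is $S_4$, the set of such primes has density $1/4$ and is not given by congruences. Thus the field $K$ of 1.3 cannot in general be taken abelian, as it can in Zolotarev's and Markoff's cases.

\subsection{Proposition} {\it Let $m\ge2$. The number of cycles of $f_s$ is Frobenian modulo $m$, for all definable families of permutations, if and only if $m=2$.}

\begin{proof}
If $f_s$ has $z$ cycles on $D_s$, then $\sgn(f_s)=(-1)^{|D_s|-z}$. So the case $m=2$ follows from 4.3 and 2.2.

For $m\ge3$ we may replace $m$ by a divisor, so assume that $m=4$ or that $m$ is an odd prime. Let $p$ be the prime dividing $m$. Take $S=\G_m$ over $\F_p$ and $f_t(x)=tx$ on $\G_m$. The number of cycles is $(q-1)/o(t)$, where $o(t)$ is the order of $t$.

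Suppose this number is Frobenian modulo $m$. On the open stratum it is then given by a class function on a finite quotient $G$ of the fundamental group. For any $t\in\bar\F_p^\times$ in this stratum, choose a large field $k\ni t$ such that $m$ divides $q$ and Frobenius is trivial in $G$. It follows that $-1/o(t)\bmod m$ is the same for all such $t$. But infinitely many $t$ have $o(t)\equiv1$, and infinitely many have $o(t)\equiv-1\bmod m$. This is a contradiction.
\end{proof}

\begin{thebibliography}{CGMP}

\bibitem[BH]{BH} \"O.~Beyarslan, E.~Hrushovski, {\it On algebraic closure in pseudofinite fields}, J. Symbolic Logic 77 (2012); arXiv:0909.2189.

\bibitem[BK]{BK} M.~Boyle, W.~Krieger, {\it Periodic points and automorphisms of the shift}, Trans. Amer. Math. Soc. 302 (1987).

\bibitem[CWZ]{CWZ} J.~Campbell, J.~Wolfson, I.~Zakharevich, {\it Derived $\ell$-adic zeta functions}, Adv. Math. 354 (2019); arXiv:1703.09855.

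\bibitem[CGMP]{CGMP} A.~Cerbu, E.~Gunther, M.~Magee, L.~Peilen, {\it The cycle structure of a Markoff automorphism over finite fields}, J. Number Theory 211 (2020); arXiv:1610.07077.

\bibitem[D]{D} P.~Deligne, {\it Rapport sur la formule des traces}, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[DH]{DH} W.~Duke, K.~Hopkins, {\it Quadratic reciprocity in a finite group}, Amer. Math. Monthly 112 (2005).

\bibitem[FS]{FS} M.~Fried, G.~Sacerdote, {\it Solving Diophantine problems over all residue class fields of a number field and all finite fields}, Ann. of Math. 104 (1976).

\bibitem[GL]{GL} O.~Gabber, F.~Loeser, {\it Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem[J]{J} W.~Johnson, {\it Counting mod $n$ in pseudofinite fields}, Israel J. Math. 247 (2022); numbering as in arXiv:1912.07223.

\bibitem[K]{K} C.~Kiefe, {\it Sets definable over finite fields: their zeta-functions}, Trans. Amer. Math. Soc. 223 (1976).

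\bibitem[MP]{MP} C.~Meiri, D.~Puder, {\it The Markoff group of transformations in prime and composite moduli}, Duke Math. J. 167 (2018).

\bibitem[S1]{S1} J.-P.~Serre, {\it Zeta and $L$ functions}, in Arithmetical Algebraic Geometry, Harper and Row, 1965.

\bibitem[S2]{S2} J.-P.~Serre, {\it Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[Su]{Su} Z.-W.~Sun, {\it Quadratic residues and related permutations and identities}, arXiv:1809.07766.

\bibitem[Za]{Za} I.~Zakharevich, {\it $E_\infty$-ring structures on the $K$-theory of assemblers and point counting}, arXiv:2209.08640.

\bibitem[Zo]{Zo} E.~Zolotarev, {\it Nouvelle d\'emonstration de la loi de r\'eciprocit\'e de Legendre}, Nouv. Ann. Math. (2) 11 (1872).

\end{thebibliography}

\end{document}
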